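\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\Oh}[1]{\mathcal{O}{\left(#1\right)}}
\newcommand{\Ot}[1]{\widetilde{\mathcal{O}}{\left(#1\right)}}
\newcommand{\monoconv}{\ensuremath{\mathsf{MonoConvolution}}\xspace}
\let\eps\varepsilon
\let\leq\leqslant
\let\geq\geqslant

\title{Monochromatic Convolution, 3SUM, and Random Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lincoln, Polak and Vassilevska Williams proved that monochromatic convolution,
whose baseline running time is $\widetilde{O}(n^{3/2})$, is fine-grained
equivalent to $3$SUM, whose baseline is $O(n^2)$. Their reduction from $3$SUM
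packs many small instances into one array. It uses almost linear hashing, random
shifts, a bound on the load of each cell, and an enumeration of
$\Theta(\log^3 n)$ ways to resolve the collisions.

We give a short, self-contained proof of the equivalence, with the same exponents
in both directions. We tag each number with the name of its small instance,
reduce it modulo a random prime, and let colliding entries overwrite each other.
A given output bit is then correct unless the prime divides one of $O(n^{4/3})$
fixed nonzero integers, and a majority vote finishes the reduction.
\end{abstract}

\section{Introduction}

The Boolean convolution of two length-$n$ vectors takes near-linear time with the
Fast Fourier Transform (FFT). Suppose instead that the positions of two input
vectors and of the output vector carry colors, and that an output position counts
only the pairs of input positions that share its color. This is the \monoconv
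problem. Treating frequent colors by FFT and rare colors by brute force, as in
Abrahamson's string matching algorithm~\cite{Abrahamson87}, solves it in
$\Ot{n^{3/2}}$ time.

Lincoln, Polak and Vassilevska Williams~\cite{LPV20} showed that polynomial
savings over this bound translate into polynomial savings over the quadratic
algorithm for $3$SUM, and conversely. The recent truly subquadratic algorithms for
$3$SUM~\cite{AV26,CIMY26,Carmel26} show that such savings exist. What matters now
is the quantitative form of the equivalence, which converts any exponent for one
problem into an exponent for the other. For example, it turns Carmel's randomized
$\Oh{n^{1.921}}$ bound for $3$SUM~\cite{Carmel26} into an $\Oh{n^{1.49}}$ bound
for \monoconv.

The harder direction is the reduction from $3$SUM. The proof in~\cite{LPV20}
splits the input into about $n^{2/3}$ small instances and gives each its own
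color. It shrinks their universe by almost linear hashing~\cite{BDP08}, making
$\Oh{\log n}$ copies to filter out false positives. It then shifts each copy at
random, proves that $\Oh{\log n}$ copies compete for any one array cell, ranks
the competitors in each cell, and creates a \monoconv instance for every triple
of ranks. The only other proof we know is due to Fischer, Kaliciak and
Polak~\cite[Appendix~A]{FKP24}. It also combines a universe reduction with shifts,
and adds the machinery needed to choose both deterministically. Much of the work
in these proofs goes into controlling collisions.

\begin{center}
\emph{Does the reduction have to resolve collisions at all?}
\end{center}

\subsection{Our contributions}

We show that it does not, and obtain a simpler proof of the equivalence
\cite[Theorems~7 and~8]{LPV20}. The only outside facts we use are the FFT,
Chebyshev's estimate on the number of primes, and error reduction by majority
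vote.

\paragraph*{From 3SUM to convolution.}

\begin{restatable}{theorem}{ThmForward}
\label{thm:forward}
Let $0<\eps\leq 1/2$. An $\Oh{n^{3/2-\eps}}$ time algorithm for \monoconv yields a
randomized $\Ot{n^{2-\frac43\eps}}$ time algorithm for $3$SUM.
\end{restatable}

Our reduction rests on two observations. First, if the name of a small instance
is written into the low-order digit of each of its numbers, then different
instances never share a number. A collision modulo a prime $p$ and a false
positive modulo $p$ become events of the same kind: $p$ divides a fixed nonzero
integer. So one random prime does the work of both the hash functions and the
shifts. Second, although many cells suffer collisions, a positive answer needs
only three cells to survive. So we can simply overwrite, and the load bound and
the enumeration of ranks disappear. The reduction makes $\Oh{\log n}$ calls on
arrays of length $\Oh{n^{4/3}\log n}$. Like the one in~\cite{LPV20}, and unlike
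the one in~\cite{FKP24}, it is randomized.

Hashing modulo a prime is a standard tool for $3$SUM (see,
e.g.,~\cite{ChanHe20}), and tagging numbers by an extra digit is folklore. Giving
up on elements that hash badly is also an old idea~\cite{BDP08,Patrascu10}.
Recently Carmel~\cite{Carmel26} simplified the $3$SUM algorithm of~\cite{CIMY26}
in this spirit, by drawing a fresh prime in each trial and charging collisions to
that trial's failure probability. The use of one color per small instance, and
the size $n^{2/3}$ of these instances, are from~\cite{LPV20}.

\paragraph*{From convolution to 3SUM.}

\begin{restatable}{theorem}{ThmBackward}
\label{thm:backward}
Let $0<\eps\leq 1$. An $\Oh{n^{2-\eps}}$ time algorithm for $3$SUM yields an
$\Ot{n^{3/2-\eps/(8-2\eps)}}$ time algorithm for \monoconv. The reduction is
deterministic.
\end{restatable}

For this direction we claim no new idea. The proof in~\cite{LPV20} splits colors
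by frequency and then cites a reduction from the all-integers version of $3$SUM,
which uses the find-and-delete method of Vassilevska Williams and
Williams~\cite{VW18}. We merge the two steps into one direct argument with a
single parameter, reusing the splitting lemma that Theorem~\ref{thm:forward}
needs anyway.

The upper bounds on $\eps$ in both theorems only exclude sublinear running times,
which are impossible for these problems.

\section{Preliminaries}

We define the two problems and then prove two standard lemmas. As
in~\cite{LPV20}, the model is the word RAM with $\Oh{\log n}$-bit words, so input
integers have absolute value $n^{\Oh{1}}$. The notation
$\widetilde{\mathcal{O}}$ hides polylogarithmic factors. If the assumed algorithm
in either theorem has bounded error, we repeat each call $\Oh{\log n}$ times and
take the majority, so we may treat its answers as correct. We write
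$A+B=\{a+b : a\in A,\ b\in B\}$.

\subsection{The two problems}

\begin{definition}[$3$SUM]
The input consists of sets $A,B,C$ of at most $n$ integers each. The task is to
decide whether $C\cap(A+B)$ is nonempty.
\end{definition}

\begin{definition}[\monoconv]
The input consists of integer arrays $x,y,z$ indexed by $\{0,\ldots,n-1\}$, whose
entries we call \emph{colors}. The output is the $0/1$ array $d$ in which $d_i=1$
exactly when $x_j=y_{i-j}=z_i$ for some $j\in\{0,\ldots,i\}$.
\end{definition}

In the \emph{cyclic} version, indices are taken modulo the length $n$ and $j$
ranges over all residues. One ordinary call of length $2n$ solves it: write each
array twice in a row, and read the second half of the output.

\subsection{Random primes}

\begin{lemma}
\label{lem:prime}
There is an absolute constant $\kappa$ with the following property. Let $D$ be a
set of at most $N$ nonzero integers of absolute value at most $W$, where
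$N,W\geq2$, and let $P=\kappa N\log W$. A uniformly random prime in $(P,2P]$
divides some element of $D$ with probability at most $1/3$.
\end{lemma}

\begin{proof}
An element of $D$ has at most $\log W/\log P$ prime divisors larger than $P$.
Hence at most $P/(\kappa\log P)$ primes in the interval divide an element of $D$.
By Chebyshev's estimate, the interval contains $\Omega(P/\log P)$ primes.
\end{proof}

We can sample such primes after running a sieve in $\Ot{P}$ time.

\subsection{Splitting into blocks}

The next lemma is a form of the deterministic self-reduction of
$3$SUM~\cite{LVWW16,GP18}, which builds on~\cite{CL07}.

\begin{lemma}
\label{lem:blocks}
Let $A,B,C$ be sets of at most $n$ integers, let $m\geq1$ be an integer, and put
$g=\lceil n/m\rceil$. In $\Ot{gn}$ time one can compute at most $g^2$ triples
$(A_k,B_k,C_k)$ of subsets of $A,B,C$, respectively, such that
\begin{enumerate}
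\item[(i)] $|A_k|,|B_k|\leq m$ for every $k$;
\item[(ii)] $\sum_k|A_k|\leq gn$, $\ \sum_k|B_k|\leq gn$, and
$\sum_k|C_k|\leq 2gn$;
\item[(iii)] $C\cap(A+B)=\bigcup_k \bigl(C_k\cap(A_k+B_k)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort the three sets. Cut each of $A$ and $B$ into at most $g$ consecutive blocks
of size at most $m$, denoted $A^1,A^2,\ldots$ and $B^1,B^2,\ldots$ in increasing
order. For each pair $(i,j)$ output $(A^i,B^j,C\cap I_{ij})$, where
\[
I_{ij}=[\min A^i+\min B^j,\ \max A^i+\max B^j].
\]
The set $C\cap I_{ij}$ is located by binary search. Item~(i) is immediate, and
(iii) holds because $A^i+B^j\subseteq I_{ij}$. For~(ii), each block appears in at
most $g$ triples. Moreover, $I_{i+t,j+t}$ lies strictly to the right of $I_{ij}$
when $t\geq1$. So an element of $C$ lies in at most one interval for each of the
at most $2g-1$ values of $i-j$.
\end{proof}

\section{Reductions between 3SUM and Convolution}

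We start with the reduction from $3$SUM. It computes the entire set
$C\cap(A+B)$.

\ThmForward*

\begin{proof}
Let $q=\lceil n^{1/3}\rceil$. Apply Lemma~\ref{lem:blocks} with $m=q^2$, so that
$g\leq q$ and $gn\leq q^4$. Number the triples $k=1,2,\ldots$, and note that
$k\leq q^2$. With $K=2q^2$, define the following sets, where $k$ ranges over all
triples:
\[
X=\{Ka+k : a\in A_k\},\qquad
Y=\{Kb+k : b\in B_k\},\qquad
Z=\{Kc+2k : c\in C_k\}.
\]
By~(ii), $|X|,|Y|\leq q^4$ and $|Z|\leq 2q^4$. Within each set, an element's
residue modulo $K$ determines its $k$, which we call its \emph{color}. Say that
$w\in Z$ is \emph{solved} if $w=u+v$ for some $u\in X$ and $v\in Y$ that both
have the color of $w$. Thus $Kc+2k$ is solved exactly when $c\in A_k+B_k$.
By~(iii), it suffices to find the solved elements of $Z$.

\medskip\noindent\emph{One trial.}
Draw a prime $p$ as in Lemma~\ref{lem:prime}, with $N=4q^4$ and with
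$W=n^{\Oh{1}}$ three times an upper bound on the absolute values in $X$, $Y$ and
$Z$. Then $p=\Oh{n^{4/3}\log n}$. Create all-zero arrays $x,y,z$, indexed modulo
$p$. For each $u\in X$, in any order, write the color of $u$ into $x_u$,
\emph{overwriting whatever is there}. Fill $y$ from $Y$ and $z$ from $Z$ in the
same way. Let $d$ be the cyclic \monoconv of $x,y,z$. For each $w\in Z$, the
trial votes that $w$ is solved if and only if $d_w=1$.

\medskip\noindent\emph{Each vote is correct with probability at least $2/3$.}
Fix $w\in Z$, of color $k$. By Lemma~\ref{lem:prime}, it is enough to give a set
$D$ of at most $4q^4$ nonzero integers, independent of $p$ and bounded by $W$,
such that the vote is correct whenever $p$ divides no element of $D$.

\begin{itemize}
\item Suppose that $w$ is solved, and fix $u\in X$ and $v\in Y$ of color $k$ with
$u+v=w$. Take
\[
D=\{u-u' : u'\in X\setminus\{u\}\}\ \cup\ \{v-v' : v'\in Y\setminus\{v\}\}
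\ \cup\ \{w-w' : w'\in Z\setminus\{w\}\}.
\]
If $p$ divides no element of $D$, then nothing else is written to the cells of
$u$, $v$ and $w$. Hence $x_u=y_v=z_w=k$, and $d_w=1$.

\item Suppose that $w$ is not solved. Take
\[
D=\{u+v-w : u\in X \text{ and } v\in Y \text{ of color } k\}
\ \cup\ \{w-w' : w'\in Z\setminus\{w\}\}.
\]
The first part does not contain $0$, and by~(i) it has at most $q^4$ elements.
If $p$ divides no element of $D$, then $z_w=k$. Now $d_w=1$ would give
$x_j=y_{w-j}=k$ for some $j$. Since $k\neq0$, these cells were written by some
$u\in X$ and $v\in Y$ of color $k$ with $u\equiv j$ and $v\equiv w-j \pmod p$.
Then $p$ would divide $u+v-w\in D$. Hence $d_w=0$.
\end{itemize}

Run $\Oh{\log n}$ independent trials and take the majority vote for each $w$.
Each majority is wrong with probability at most $n^{-3}$, so all of them are
correct with probability $1-\Oh{n^{-5/3}}$. The calls to \monoconv take
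$\Ot{(n^{4/3})^{3/2-\eps}}=\Ot{n^{2-\frac43\eps}}$ time. Everything else takes
$\Ot{n^{4/3}}$ time, which is no larger.
\end{proof}

In the other direction we apply Lemma~\ref{lem:blocks} to each rare color
separately.

\ThmBackward*

\begin{proof}
Let $m=\lceil n^{1/(4-\eps)}\rceil$, and group the positions by color by sorting.
For one color, let $A,B,C$ be the sets of positions at which it occurs in
$x,y,z$, respectively, and let $s=|A|+|B|+|C|$. The values $s$ sum to $3n$ over
all colors. The output is $1$ exactly at the positions in $C\cap(A+B)$, taken over
all colors, so we compute this set for each color.

If $s>m^2$, we compute $A+B$ by FFT. There are at most $3n/m^2$ such colors, and
together they take $\Ot{n^2/m^2}$ time.

If $s\leq m^2$, we apply Lemma~\ref{lem:blocks} with $s$ in place of $n$. Here
$g=\lceil s/m\rceil\leq\min(m,2\sqrt{s})$, so this takes $\Ot{sm}$ time. Cut each
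$C_k$ into $\lceil |C_k|/m\rceil$ \emph{batches} of size at most $m$. By~(ii),
the number of batches is at most
\[
g^2+2gs/m\leq 3g^2\leq 12s.
\]
Initially no element of $C$ is marked. Process the batches one at a time, and for
a batch $Q\subseteq C_k$ repeat the following step.
\begin{quote}
Remove the marked elements from $Q$ and call $3$SUM on $(A_k,B_k,Q)$. If the
answer is no, the batch is finished. Otherwise, binary search over $Q$ with
$\Oh{\log m}$ further calls to find an element of $Q\cap(A_k+B_k)$, and mark it.
\end{quote}
When $Q$ is finished, all of its original elements that lie in $A_k+B_k$ are
marked. So by~(iii), the marked set at the end is exactly $C\cap(A+B)$. Each step
finishes a batch or marks a new element, so there are at most $13s$ steps. Every
call is on sets of size at most $m$, whose elements are smaller than
$n\leq m^4$. Thus a step takes $\Ot{m^{2-\eps}}$ time, and the color takes
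$\Ot{sm^{2-\eps}}$ time.

Summing over all colors, the running time is
\[
\Ot{n^2/m^2+nm^{2-\eps}}=\Ot{n^{2-2/(4-\eps)}}=\Ot{n^{3/2-\eps/(8-2\eps)}}.
\qedhere
\]
\end{proof}

\end{document}
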